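\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}

\title{Embeddings $\C^3\hookrightarrow\C^4$ fibered by lines over a coordinate plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R10, 14R20, 14R25}
\keywords{Affine space, variable, residual variable, locally nilpotent derivation}

\begin{document}

\begin{abstract}
Let $p\in\C[x,y,z,u]$ be a variable of $\C(x,y)[z,u]$. We prove that the hypersurface $X=\{p=0\}$ is isomorphic to $\C^3$ if and only if $p$ is a residual $x$-variable for a suitable choice of the coordinates $(x,y)$. All fibers of $p$ are then isomorphic to $\C^3$. Kaliman, V\'en\'ereau and Zaidenberg proved this for $p=f(x,y)u+g(x,y,z)$; here the degree in $u$ is arbitrary. If moreover $X$ contains no plane on which $x$ and $y$ are constant, then $p$ is a variable. The main step shows that a $\C_+$-action on $\C^3$ fixes a variable whenever $\C^{[3]}$ is generated by two elements over the invariants.
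\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By Sathaye's theorem \cite{Sa1}, a plane in $\C^3$ can be rectified if its equation is linear in one of the variables. The same holds, in any degree, if the equation is a variable over the field $\C(x)$; see \cite{RS} and \cite[Prop. 3.1]{EEM}.

In dimension four, Kaliman, V\'en\'ereau and Zaidenberg \cite{KVZ} treated the polynomials
\begin{equation}\label{lin}
p=f(x,y)u+g(x,y,z),\qquad f\ne0 .
\end{equation}
Their central result \cite[Thm. 3.21]{KVZ} says that $X=\{p=0\}$ is isomorphic to $\C^3$ exactly when, after a change of the coordinates $(x,y)$, the polynomial $p$ is a \emph{residual $x$-variable}. This means that $p(c,y,z,u)$ is a variable for every $c\in\C$. Later work in this direction, such as \cite{Ma,GGP}, also keeps the equation linear in one variable. Some hypothesis is needed for rectification, since the Abhyankar--Sathaye Conjecture fails in $\C^4$ \cite{O1,O2}.

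We remove the linearity. Call $p$ a \emph{generic variable} if it is a variable of $\C(x,y)[z,u]$. For irreducible $p$ this says that the generic fiber of the projection $X\to\C^2_{x,y}$ is an affine line. The polynomials (\ref{lin}) are those obtained by one triangular substitution over $\C(x,y)$. Two substitutions give
$$f_2(x,y)z+g_2\bigl(x,y,\,f_1(x,y)u+g_1(x,y,z)\bigr),$$
and we allow any number of them. Our main results, \ref{main} and \ref{rect}, give the following.

\smallskip\noindent{\bf Theorem.} {\it Let $p$ be a generic variable. Then $X\simeq\C^3$ if and only if, after an automorphism of $\C[x,y]$, the polynomial $p$ is a residual $x$-variable. In this case all fibers of $p$ are isomorphic to $\C^3$. If in addition $X$ contains no plane $\{q\}\times\C^2_{z,u}$, then $p$ is a variable of $\C^{[4]}$.}

\smallskip
The last assertion extends \cite[Thm. 4.2(c)]{KVZ}, and by \ref{example} its extra hypothesis cannot be dropped. In \ref{rank2} we go on to all hypersurfaces $X\simeq\C^3$ that are stable under a non-trivial $\C_+$-action fixing two coordinates. If the equation of such an $X$ had a fiber other than $\C^3$, the image of $X$ in the quotient would be a non-rectifiable plane in $\C^3$. We do not settle the case where $f$ in (\ref{lin}) depends on $z$, nor whether the V\'en\'ereau polynomial \cite[4.18]{KVZ} is a variable.

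The proof in \cite{KVZ} views $X$ as a simple modification of $\C^3$ and computes with its equation. For a generic variable we have no such equation, and we study the $\C_+$-action along the lines instead. Its quotient map $X\to Y\simeq\C^2$ has disconnected general fibers over finitely many curves, which we call slanted, following \cite{KVZ}. The task is to show that these curves are parallel lines.

Section \ref{S1} collects known results and proves a local property of generic variables (\ref{nested}). In section \ref{S2} this property and a homological argument show that the slanted curves are disjoint. We then show that they are lines, using the graded algebra of the action. Section \ref{S3} deduces the criterion for $X\simeq\C^3$, and section \ref{S4} deals with rectification.

\section{Preliminaries}\label{S1}

\subsection{Known results}

\begin{sit}
All rings are $\C$-algebras, and all hypersurfaces and fibers carry their scheme structure. A \emph{line} is a closed curve isomorphic to $\C$. A smooth affine curve dominated by an affine space is a line.

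We write LND for locally nilpotent derivation. The kernel of a non-zero LND $\delta$ of an affine domain is factorially closed and has transcendence degree one less than the domain. If $a$ divides $\delta a$, then $\delta a=0$. See \cite{Fr} for these facts.

Let $S$ be a domain and $P\in S[z,u]$. Put
$$\p_P=\frac{\p P}{\p z}\frac{\p}{\p u}-\frac{\p P}{\p u}\frac{\p}{\p z}.$$
We call $P$ a \emph{generic variable} over $S$ if it is a variable of $(\Frac S)[z,u]$; then $\p_P$ is an LND. The specialization of $P$ at a closed point $q\in\spec S$ is denoted by $P_q$. An \emph{$x$-variable} is a variable over $\C[x]$.
\end{sit}

\begin{thm}\label{known}
Let $\kappa$ be a field of characteristic zero.
\begin{enumerate}
\item[(a)] \cite{AM,Su} If $\kappa[z,u]/(P)\simeq\kappa^{[1]}$, then $P$ is a variable. In particular, pairwise disjoint lines in $\C^2$ are fibers of a single variable.
\item[(b)] \cite{Re} The kernel of a non-zero LND of $\kappa[z,u]$ is $\kappa[\zeta]$ for a variable $\zeta$.
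\item[(c)] \cite{ER} A polynomial $P\in S[z,u]$ is a variable over $S$ if and only if $\p_P$ is an LND and the two partial derivatives of $P$ generate the unit ideal.
\item[(d)] \cite{Mi,Bo} The kernel $S$ of a non-zero LND of $\C^{[3]}$ is isomorphic to $\C^{[2]}$, and $\C^3\to\spec S$ is surjective.
\item[(e)] \cite{Ka1} A polynomial on $\C^3$ with general fibers isomorphic to $\C^2$ is a variable.
\item[(f)] \cite{Sa2}, \cite[Cor. 0.2]{KZ} A hypersurface in $\C^4$ is isomorphic to $\C^3$ if it carries a regular function with all fibers isomorphic to $\C^2$.
\end{enumerate}
\end{thm}

\begin{sit}\label{resid}
Let $S$ be an affine domain. If $\p_{P_q}$ is an LND for general $q$, then so is $\p_P$, because a complex variety is not a countable union of proper closed subsets. Hence by \ref{known}(c), \emph{if every $P_q$ is a variable, then $P$ is a variable over $S$}.
\end{sit}

\begin{sit}\label{index}
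Suppose that $\p_P$ is an LND, and let $S\to\kappa$ be a homomorphism to a field. By \ref{known}(b) the image of $P$ has the form $\phi(\zeta)$, where $\zeta$ is a variable of $\kappa[z,u]$ and $\phi\in\kappa[T]$. We call $\deg\phi$ the \emph{index} of $P$ over $\kappa$.

Suppose that the image of $S$ lies in a UFD $V$ with fraction field $\kappa$. Replacing $\zeta$ by some $a\zeta+b$, we can \emph{normalize} it over $V$: it lies in $V[z,u]$, has no constant term, and has coprime coefficients. Then $\zeta$ remains non-constant modulo every prime element of $V$, so that $\phi\in V[T]$.
\end{sit}

\subsection{Generic variables over a discrete valuation ring}

The next lemma is the familiar description of a Danielewski surface by charts, cf. \cite{Fi}.

\begin{lem}\label{charts}
Let $P$ be a generic variable over a complete discrete valuation ring $\cO$. Suppose that its reduction is $\phi(\zeta)$, where $\zeta$ is a variable and $\phi$ has $d=\deg\phi\ge1$ distinct roots $b_1,\dots,b_d$ in the residue field. Let $Z=\{P=0\}$, and let $L_j=\{\zeta=b_j\}$ be the components of its closed fiber. Choose $t\in(\Frac\cO)[z,u]$ with $\p_Pt=1$. Then there are $t_j\in\Frac\cO$ such that
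$$Z\setminus\bigcup_{k\ne j}L_k=\spec\cO[t-t_j].$$
\end{lem}

\begin{proof}
The scheme $Z$ is smooth over $\cO$, so it has a section through $L_j$. Let $t_j$ be the value of $t$ on this section. Translating the section by the flow of $\p_P$ gives a morphism ${\mathbb A}^1_{\cO}\to Z\setminus\bigcup_{k\ne j}L_k$. It is an isomorphism on the generic fiber. It is also one on the closed fiber, where $\p_P$ becomes $\phi'(b_j)\p_\zeta$. A fiberwise isomorphism of smooth $\cO$-schemes is an isomorphism.
\end{proof}

\begin{sit}\label{discs}
Extend the valuation $\ord$ to an algebraic closure of $\Frac\cO$, and call $\{\tau:\ord(\tau-t_j)\ge0\}$ the \emph{$j$-th disc}. By \ref{charts}, a point of $Z$ over this closure has integral coordinates and reduces to a point of $L_j$ if and only if its $t$-coordinate lies in the $j$-th disc. In particular the discs are disjoint, and
$$m_{jk}:=-\ord(t_j-t_k)>0\qquad(j\ne k).$$
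A polynomial $a=c\prod_\tau(t-\tau)\in(\Frac\cO)[t]$ is regular on $Z$ if and only if
\begin{equation}\label{vj}
v_j(a):=\ord c+\sum_\tau\min\{0,\ord(\tau-t_j)\}\ge0\qquad(j=1,\dots,d).
\end{equation}
\end{sit}

\subsection{Generic variables near a point of the plane}

\begin{sit}\label{branches}
Let $S\simeq\C^{[2]}$, $Y=\spec S$, $K=\Frac S$, and let $P$ be a generic variable over $S$. Fix $t\in K[z,u]$ with $\p_Pt=1$, so that $K[z,u]=K[P,t]$. Fix also $s\in S\setminus\{0\}$ such that
$$r:=st\in S[z,u],\qquad S[1/s][z,u]=S[1/s][P,t].$$
We write $N(q)$ for the index of $P$ at $q\in Y$, and $d(\G)$ for its index over the function field of an irreducible curve $\G\subset Y$. The curve $\G$ is \emph{slanted} if $d(\G)\ge2$. Slanted curves are components of $\{s=0\}$.

A \emph{branch} of $\G$ at $q$ is a point $\gamma$ over $q$ on the normalization of $\G$. Normalizing over the local ring of $\gamma$, we write $P|_\G=\phi_\gamma(\zeta_\gamma)$. Evaluation at $\gamma$ gives
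$$P_q=\bar\phi_\gamma(\bar\zeta_\gamma),\qquad \bar\zeta_\gamma\in\C[z,u]\setminus\C .$$
\end{sit}

Each branch at $q$ thus gives a decomposition of $P_q$. These decompositions are compatible. For instance, $(z^2)^3$ and $(z^3)^2$ cannot both occur.

\begin{prop}\label{nested}
Suppose that $P_q\notin\C$, and let $\gamma_1,\gamma_2$ be branches of curves at $q$. Then one of $\bar\zeta_{\gamma_1},\bar\zeta_{\gamma_2}$ is a polynomial in the other.
\end{prop}

\begin{proof}
Write $\zeta_i,\phi_i$ for $\zeta_{\gamma_i},\phi_{\gamma_i}$. After an automorphism of $\C[z,u]$ with Jacobian $1$, we may assume that $P_q\in\C[z]$, of degree $N=N(q)$. Then also $\bar\zeta_i\in\C[z]$.

Let $\lambda$ be an indeterminate and $\Omega$ the splitting field of $P_q-\lambda$ over $\C(\lambda)$. The monodromy at infinity gives an element $\sigma$ of the Galois group which permutes the $N$ roots cyclically. Take coordinates $y_1,y_2$ on $Y$ centered at $q$, and let $\sigma$ act on the coefficients of $\tilde S=\Omega[[y_1,y_2]]$. By Hensel's lemma the roots lift to solutions $z_a\in\tilde S$, $a\in\Z/N$, of $P(z,0)=\lambda$, with $\sigma z_a=z_{a+1}$. Put
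$$\delta_a=r(z_a,0)-r(z_0,0).$$

Let $a\ne0$. Since $z\in S[1/s][P,r]$, the unit $z_a-z_0$ is divisible by $\delta_a$ in $\tilde S[1/s]$. So $\delta_a$ divides a power of $s$. By Puiseux's theorem the prime factors of $s$ in $\C[[y_1,y_2]]$ remain prime in $\tilde S$. Hence $\sigma\delta_a$ is a unit multiple of $\delta_a$.

Now $\delta_{a+b}=\delta_a+\sigma^a\delta_b$ shows that $\{a:\delta_a\in J\}$ is a subgroup of $\Z/N$ for every ideal $J$. If $c$ generates the cyclic group $\langle a,b\rangle$, we get $(\delta_a,\delta_b)=(\delta_c)$. As $\tilde S$ is local, one of $\delta_a,\delta_b$ divides the other. Let $g_i\in\C[[y_1,y_2]]$ be an equation of the branch $\gamma_i$. It follows that one of the sets
$$H_i=\{a:\ord_{g_i}\delta_a\ge\ord_{g_i}s\}\qquad(i=1,2)$$
contains the other, say $H_2\subseteq H_1$.

Apply \ref{discs} to $P-\lambda$ over the completion of $\tilde S_{(g_i)}$, with the residue field enlarged so that the separable polynomial $\phi_i-\lambda$ splits. We find that $a\in H_i$ if and only if $\zeta_i(z_a,0)=\zeta_i(z_0,0)$ along $\gamma_i$. Both sides are roots of $\phi_i-\lambda$ in $\Omega[[e]]$, where $e$ is a parameter of the branch. Since $\bar\phi_i-\lambda$ has only simple roots, they are equal if and only if their constant terms are. Writing $\bar z_a$ for the constant term of $z_a$, we obtain
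$$H_i=\{a:\bar\zeta_i(\bar z_a)=\bar\zeta_i(\bar z_0)\}.$$
The conjugates of $\bar z_0$ over the field $\C(\bar\zeta_2(\bar z_0))$, which contains $\lambda$, are among the $\bar z_a$ with $a\in H_2$. As $H_2\subseteq H_1$, the element $\bar\zeta_1(\bar z_0)$ lies in this field. Since $\bar z_0$ is transcendental over $\C$, we conclude that $\bar\zeta_1\in\C(\bar\zeta_2)\cap\C[z]=\C[\bar\zeta_2]$.
\end{proof}

\section{$\C_+$-actions on $\C^3$ with two generators over the invariants}\label{S2}

\begin{conv}\label{conv}
In this section $A\simeq\C^{[3]}$, and $S\subset A$ is the kernel of a non-zero LND. We assume that $A$ is generated by two elements over $S$. We put $X=\spec A$ and $Y=\spec S\simeq\C^2$, and we denote the quotient map by $\pi:X\to Y$.
\end{conv}

\begin{sit}\label{first}
We have $A=S[z,u]/(P)$ for an irreducible $P$. Since $A\otimes_SK\simeq K^{[1]}$, the polynomial $P$ is a generic variable by \ref{known}(a). We use the notation of \ref{branches}. Thus $A[1/s]=S[1/s][t]$, the derivation $d/dt$ preserves $A$, and $A\cap K=S$.

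As $S$ is factorially closed, an irreducible element of $S$ is prime in $A$. In particular no fiber of $\pi$ contains a surface, for an equation of that surface would divide two non-associate primes. By \ref{known}(d) no fiber is empty. So $\pi$ is faithfully flat and $P_q\notin\C$ for all $q$. Furthermore, for each irreducible curve $\G$ the surface $\pi^{-1}(\G)$ is reduced and irreducible, and the polynomials $\phi_\gamma$ are irreducible over $\C(\G)$.
\end{sit}

\begin{thm}\label{core}
Under the assumptions of \ref{conv} the following hold.
\begin{enumerate}
\item[(a)] The slanted curves are pairwise disjoint lines, and $N(q)\ge2$ at each of their points.
\item[(b)] Let $\ell$ be a variable of $S$ which is constant on each slanted curve. Then $N(q)=1$ outside finitely many fibers of $\ell$, and $\ell$ is a variable of $A$.
\end{enumerate}
\end{thm}

The proof occupies the rest of the section. By \ref{known}(a) a variable $\ell$ as in (b) exists, which gives the non-trivial half of the following statement.

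\begin{cor}
A non-zero LND of $\C^{[3]}$ annihilates a variable if and only if $\C^{[3]}$ is generated by two elements over its kernel.
\end{cor}

\subsection{The slanted curves are disjoint}

Here we compare the homology of $X$ and $Y$, in the spirit of \cite[\S2]{KVZ} and \cite{Ka2}.

\begin{sit}
Let $\G_i=\{f_i=0\}$ be the slanted curves, $d_i=d(\G_i)$, and $E_i=\pi^{-1}(\G_i)$. For a branch $\gamma$ of $\G_i$, let $T_\gamma$ be the rational function induced by $\zeta_\gamma$ on $E_i$. The field $\C(\G_i)(T_\gamma)$ does not depend on $\gamma$. Let $C_i$ be its smooth projective model, and $\rho_i$ the map of degree $d_i$ from $C_i$ to the smooth projective model of $\G_i$.

Call $c\in C_i$ \emph{finite} if $\gamma=\rho_i(c)$ is a branch at some $q\in Y$ and $T_\gamma(c)\ne\infty$. In this case let $Z_c$ be the divisor of $\bar\zeta_\gamma-T_\gamma(c)$ in the plane $\{q\}\times\C^2$. It is a $1$-cycle on $X$. For all other $c$ put $Z_c=0$.
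\end{sit}

\begin{lem}\label{hom}
For each $i$ let $\Delta_i=\sum_{c\in C_i}n_cc$ be a divisor of degree zero. If $\sum_i\sum_{c\in C_i}n_cZ_c=0$, then each $\Delta_i$ is the pullback of a divisor under $\rho_i$.
\end{lem}

\begin{proof}
Let $W=\{s=0\}$ and $E=\pi^{-1}(W)$, with their reduced structure. Choose a finite set $Q\subset W$, and mark with a circle the parts lying over $W\setminus Q$. For $Q$ large enough, $W^\circ$ is smooth, $\pi$ is a submersion along $E^\circ$, we have $E_i^\circ\simeq C_i^\circ\times\C$, and $\Delta_i$ is supported at the punctures of $C_i^\circ$.

We use integer coefficients. As $\deg\Delta_i=0$, there is a class $\alpha_i\in H^1(C_i^\circ)$ with residue $n_c$ at each puncture $c$. Let $\alpha\in H^1(E^\circ)$ be the pullback of $\alpha_i$ on $E_i^\circ$, and zero on the other components.

By Poincar\'e duality $\alpha$ is a Borel--Moore class in $H_3^{BM}(E^\circ)$. Its boundary in $H_2^{BM}(\pi^{-1}(Q))$ is, up to sign, $\sum n_cZ_c$. To see this, let $C_i'$ be the part of $C_i$ over the affine curve $\G_i$, and let $\tilde E_i$ be the closure of $E_i^\circ$ in $C_i'\times\C^2$. This surface is finite over $E_i$. Near a finite point $c$ it has the equation $\zeta_\gamma=T_\gamma$, and over the other points of $C'_i$ it is empty. So its fiber over $c$ is $Z_c$. If $e$ is a local parameter at $c$, then near $c$ the class $\alpha_i$ is $n_c$ times that of $de/(2\pi\sqrt{-1}\,e)$. The boundary of the latter on $\tilde E_i$ is the divisor of $e$. Pushing forward to $E$ gives the formula.

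By hypothesis the boundary vanishes, so $\alpha$ extends to $H_3^{BM}(E)$. Since $H_3^{BM}(X)=0$, the class $\alpha$ is the residue of a class in $H_4^{BM}(X\setminus E)=H^2(X\setminus E)$. But $X\setminus E=(Y\setminus W)\times\C$, so this class comes from $Y\setminus W$. Taking residues commutes with $\pi^*$, because $\pi$ is a submersion along $E^\circ$. Hence $\alpha_i$ is the pullback of a class in $H^1(\G_i^\circ)$, and $\Delta_i$ is the pullback of the residue divisor of that class.
\end{proof}

\begin{prop}\label{disj}
\begin{enumerate}
\item[(a)] Each $\G_i$ has one place at infinity. For every branch $\gamma$ of $\G_i$, the leading coefficient of $\phi_\gamma$ is a unit at $\gamma$. In particular $N(q)\ge d_i$ for $q\in\G_i$.
\item[(b)] The curves $\G_i$ are pairwise disjoint.
\end{enumerate}
\end{prop}

\begin{proof}
If $c\ne c'$ are points of $C_i$, then $c-c'$ is not a pullback: the positive part of a pullback has degree divisible by $d_i\ge2$.

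(a) By this remark and \ref{hom}, the curve $C_i$ has only one non-finite point, say $\infty_i$. So $\G_i$ has one place at infinity, and all points over a branch $\gamma$ are finite. Thus $T_\gamma$ is integral over the local ring of $\gamma$, and $\phi_\gamma$ is a scalar multiple of a monic polynomial over this ring. The scalar is a unit, because $P_q\ne0$.

(b) Suppose that $\G_1,\G_2$ have branches $\gamma_1,\gamma_2$ at the same point. By \ref{nested} we may assume that $\bar\zeta_{\gamma_1}=h(\bar\zeta_{\gamma_2})$ with $h\in\C[T]$. Then $\bar\phi_{\gamma_2}=\bar\phi_{\gamma_1}\circ h$. Take $c\in C_1$ over $\gamma_1$, and let $b_1,\dots,b_n$ be the roots of $h-T_{\gamma_1}(c)$, listed with multiplicities. Each $b_k$ is a root of $\bar\phi_{\gamma_2}$. By (a) it equals $T_{\gamma_2}(c_k)$ for some $c_k\in C_2$ over $\gamma_2$. We have $Z_c=\sum_kZ_{c_k}$. So \ref{hom} applies to $\Delta_1=c-\infty_1$ and $\Delta_2=\sum_k(\infty_2-c_k)$, the other $\Delta_i$ being zero. It shows that $c-\infty_1$ is a pullback, a contradiction.
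\end{proof}

\subsection{The ideals of leading coefficients}

\begin{sit}
Let $I_n$ be the set of coefficients of $t^n$ in the elements of $A$ of degree at most $n$ in $t$. Applying $(d/dt)^n$ shows that $I_n$ is an ideal of $S$. These are the image ideals of \cite{Fr}.

Fix $i$, and identify the completion of $S_{(f_i)}$ with $\C(\G_i)[[f_i]]$. Let $\kappa$ be the splitting field of $\phi_\gamma$ over $\C(\G_i)$. Over $\cO_i=\kappa[[f_i]]$ we have the $d_i$ discs and the numbers $m_{jk}$ of \ref{discs}. The Galois group of $\kappa/\C(\G_i)$ fixes $t$ and permutes the lines $L_j$ transitively. Therefore
$$\varepsilon_i=\frac1{d_i}\sum_{k\ne j}m_{jk}$$
does not depend on $j$. Put $M=(\deg_{z,u}P)!$ and $g=\prod_if_i^{M\varepsilon_i}\in S$.
\end{sit}

\begin{lem}\label{lower}
If $0\ne c\in I_n$, then $\ord_{f_i}c\ge n\varepsilon_i$. Equality is possible only if $d_i$ divides $n$.
\end{lem}

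\begin{proof}
Let $a=c\prod_\tau(t-\tau)\in A$ have degree $n$. For a root $\tau$, choose $k$ with $\ord(\tau-t_k)$ maximal. Then $\ord(\tau-t_j)\le-m_{jk}$ for $j\ne k$, whence
$$\sum_j\min\{0,\ord(\tau-t_j)\}\le-d_i\varepsilon_i .$$
Equality requires $\tau$ to lie in the $k$-th disc. Summing (\ref{vj}) over $j$ gives $d_i\ord c\ge nd_i\varepsilon_i$. If equality holds here, every root lies in a disc. Since $a\in K[t]$ is Galois invariant, all discs contain the same number of roots.
\end{proof}

\begin{lem}\label{principal}
$I_M=gS$.
\end{lem}

\begin{proof}
By \ref{lower}, $I_M\subseteq gS$. It suffices to prove $g\in I_M\hat S$ for the completion $\hat S$ of $S$ at an arbitrary point $q$. The elements of degree at most $M$ form the kernel of $(d/dt)^{M+1}$. So by flatness $I_M\hat S$ is the corresponding ideal of leading coefficients for $A\otimes_S\hat S$.

As before we may assume that $P_q\in\C[z]$, of degree $N=N(q)\ge1$. By Hensel's lemma $P(z,0)=P_1P_2$ in $\hat S[z]$, where $P_1$ is monic of degree $N$ and $P_2$ reduces to a non-zero constant at $q$. Let $z_1,\dots,z_N$ be the roots of $P_1$, let $\tau_a$ be the value of $t$ at $(z_a,0)$, and put
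$$\chi=\prod_{a=1}^N(t-\tau_a)\in\hat S[1/s][t].$$
We claim that $g\chi^{M/N}\in A\otimes_S\hat S$, which will prove the lemma.

The ring $\hat S$ is the intersection of $\hat S[1/s]$ with its localizations at the finitely many height one primes $\mathfrak p\ni s$. Since $A$ is flat over $S$, we may check the claim at each such $\mathfrak p$. We may also pass to the completion $\cO$ of $\hat S_{\mathfrak p}$, with the residue field extended to its algebraic closure. The prime $\mathfrak p$ corresponds to a branch $\gamma$ of a curve $\G$, say with parameter $e$, and an equation of $\G$ is a uniformizer of $\cO$. The points $(z_a,0)$ are integral over $\cO$, so each $\tau_a$ lies in a disc. If $d(\G)=1$, there is only one disc, and the claim follows from (\ref{vj}).

Let $\G=\G_i$. Then $\cO_i$ embeds in $\cO$, and the numbers $m_{jk}$ are unchanged. The reductions of the $z_a$ are those roots of $\phi_\gamma(\zeta_\gamma(z,0))$ that are integral over $\C[[e]]$. By \ref{disj}(a), all roots $b_j$ of $\phi_\gamma$ are integral over $\C[[e]]$, and $\bar\zeta_\gamma\in\C[z]$ has degree $N/d_i$. So each equation $\zeta_\gamma(z,0)=b_j$ has exactly $N/d_i$ integral roots, counted with multiplicity. Thus each disc contains $N/d_i$ of the $\tau_a$. This gives $v_j(\chi)=-N\varepsilon_i$ for all $j$, and the claim follows from (\ref{vj}) again.
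\end{proof}

\subsection{The slanted curves are lines}

We now pass to a graded algebra, following Makar-Limanov \cite{ML}.

\begin{prop}\label{lines}
Every $\G_i$ is a line.
\end{prop}

\begin{proof}
Let $\gr A=\bigoplus_nI_nt^n$. By \ref{principal} it contains $\theta=gt^M$. For $b=ct^n\in\gr A$, Lemma \ref{lower} gives
\begin{equation}\label{star}
b^M=b^*\theta^n,\quad\text{where } b^*=c^M/g^n\in S,\quad\text{and } f_i\mid b^*\text{ if }d_i\nmid n .
\end{equation}
Thus $\gr A$ lies in the integral closure of $S[\theta]$ in $K(t)$, so it is finite over $S[\theta]$. Let $\Sigma$ be the open subset $\{\theta\ne0\}$ of $\spec\gr A$, and let $\varpi:\Sigma\to Y$ be the projection.

Since $A\simeq\C^{[3]}$, some partial derivative $\delta$ of $A$ does not vanish on $S$. Its extension to $K[t]$ is a finite sum of homogeneous derivations. The one of highest degree restricts to a non-zero LND $\bar\delta$ of $\gr A$. Its degree is non-negative, because $\delta(S)\ne0$. Hence the associated $\C_+$-action preserves the ideal $\bigoplus_{n>0}I_nt^n$, whose zero set is $\{\theta=0\}$ by (\ref{star}). So $\Sigma$ is stable. The function $\theta$ has no zero on the orbits in $\Sigma$, and is therefore invariant.

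The kernel of $\bar\delta$ is graded and has transcendence degree two. It contains a homogeneous $b$ algebraically independent of $\theta$. Then $b^*\in S\setminus\C$ is invariant. Let $O\subset\Sigma$ be a general orbit. As $(\varpi,\theta)$ has finite fibers, $\varpi(O)$ is a closed curve. It is a component of a smooth fiber of $b^*$, hence a line. By \ref{known}(a) it is the zero set of a variable $\ell$ of $S$. This variable divides $b^*-{\rm const}$, so it is invariant too. Consequently a general fiber of $\ell$ in $Y$ equals $\varpi(O)$ for some orbit $O\simeq\C$.

The grading defines a $\C^*$-action on $\Sigma$ which permutes the $\C_+$-orbits. By (\ref{star}), a point over $\G_i$ is fixed by the $d_i$-th roots of unity. A point over $\{s\ne0\}$ has trivial stabilizer, since the function $st$ of degree one does not vanish there. The subgroup $H\subset\C^*$ preserving $O$ is finite, because $\theta$ is a non-zero constant on $O$. It contains the stabilizers of all points of $O$, and for general $O$ it acts faithfully. A finite cyclic group acting faithfully on $\C$ acts freely outside one point.

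It follows that a general fiber of $\ell$ meets $\bigcup\G_i$ in at most one point. So either $\G_i$ is a fiber of $\ell$, or $\ell:\G_i\to\C$ is birational. In the second case this map is finite by \ref{disj}(a), hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Part (a) follows from \ref{disj} and \ref{lines}.

We have $N(q)=1$ off $\{s=0\}$, and at all but finitely many points of each non-slanted component of $\{s=0\}$. This gives the first assertion of (b). By \ref{resid}, for general $c$ the polynomial $P$ is a variable over $S/(\ell-c)\simeq\C^{[1]}$. So $A/(\ell-c)\simeq\C^{[2]}$, and \ref{known}(e) applies.
\end{proof}

\section{Hypersurfaces isomorphic to $\C^3$}\label{S3}

From now on $R=\C[x,y]$. For $p\in R[z,u]$ and $c\in\C$ we write $p_c=p(c,y,z,u)$.

\subsection{The criterion}

\begin{thm}\label{main}
Let $p\in\C[x,y,z,u]$ be a variable of $\C(x,y)[z,u]$, and let $X=\{p=0\}$. The following are equivalent, where {\rm(iii)--(v)} are understood up to an automorphism of $\C[x,y]$.
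\begin{enumerate}
\item[(i)] $X\simeq\C^3$.
\item[(ii)] All fibers of $p$ are isomorphic to $\C^3$.
\item[(iii)] All fibers of $(x,p):\C^4\to\C^2$ are isomorphic to $\C^2$.
\item[(iv)] $p$ is a residual $x$-variable.
\item[(v)] $p$ is a variable over $\C(x)[y]$, and each $p_c$ has the form $\phi(y,\zeta)$, where $\zeta$ is a $y$-variable of $\C[y,z,u]$ and $\phi$ is a variable of $\C[y,T]$.
\end{enumerate}
\end{thm}

The proof follows \ref{plane}. We prepare it in a slightly wider setting, which is used again in \ref{rank2}.

\begin{sit}\label{setting}
Consider a non-zero LND of $R[z,u]$ that vanishes on $R$. By \ref{known}(b) and \ref{index} its kernel is $R[F]$, where $F$ is a generic variable, normalized over $R$. Let $p=\Phi(x,y,F)$ with $\Phi\in R[T]\setminus R$. A generic variable $p$ is of this form with $\deg_T\Phi=1$.

Assume that $A=R[z,u]/(p)\simeq\C^{[3]}$. Then $\p_F$ induces a non-zero LND of $A$. Its kernel $S$ contains $R[T]/(\Phi)$ and has the same fraction field. As $z,u$ generate $A$ over $S$, section \ref{S2} applies. Call an irreducible curve in $Y$ \emph{vertical} if $x$ and $y$ are constant on it.
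\end{sit}

\begin{lem}\label{vert}
The preimage in $X$ of a vertical curve is a plane $\{q\}\times\C^2$. There is a variable $\ell$ of $S$ such that all vertical and all slanted curves are fibers of $\ell$. It is also a variable of $A$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a vertical curve over $q\in\C^2_{x,y}$. The reduced surface $\pi^{-1}(\Lambda)$ lies in $\{q\}\times\C^2$, so it equals this plane. Thus $q$ determines $\Lambda$, and distinct vertical curves are disjoint. The map $\pi:\{q\}\times\C^2\to\Lambda$ is faithfully flat. So $\Lambda$ is smooth, hence a line.

If $\Lambda$ is not slanted, a general fiber of this map is a line. By \ref{known}(a) all its fibers are lines, so $N=1$ on $\Lambda$. Then $\Lambda$ misses the slanted curves by \ref{core}(a). Altogether the vertical and slanted curves are pairwise disjoint lines, and we conclude by \ref{known}(a) and \ref{core}(b).
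\end{proof}

We also need the following description of invariant planes in $\C^3$, cf. \cite{RS,Ka2}.

\begin{lem}\label{plane}
Let $H\in\C[y][z,u]$ be such that $\p_H$ is an LND and $\{H=0\}\simeq\C^2$. Then $H=\phi(y,\zeta)$, where $\zeta$ is a $y$-variable and $\phi$ is a variable of $\C[y,T]$. In particular $H$ is a variable.
\end{lem}

\begin{proof}
If $H\in\C[y]$, it has degree one and we are done. Otherwise \ref{index} gives $H=\phi(y,\zeta)$, where $\deg_T\phi\ge1$ and $\zeta$ is a generic variable, normalized over $\C[y]$. The map $(y,\zeta):\C^3\to\C^2$ is surjective with one-dimensional fibers, so it is faithfully flat. So is its restriction $\{H=0\}\to C=\{\phi=0\}$. Hence $C$ is a line and $\phi$ is a variable.

The function $y$ is non-constant on $C$, so it maps $C$ onto $\C$. A general fiber of $\{H=0\}\to C$ is thus a line, and by \ref{known}(a) every fiber is. Therefore $\zeta(y_0,z,u)$ is a variable for every $y_0$. By \ref{resid}, $\zeta$ is a $y$-variable.
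\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications (v)$\Rightarrow$(iv)$\Rightarrow$(iii) and (ii)$\Rightarrow$(i) are clear, and (iii)$\Rightarrow$(ii) is \ref{known}(f).

Assume (i). Then $R\subseteq S\subset\Frac R$. Take $\ell$ as in \ref{vert}. Write an element of $S$ as $a/b$ with coprime $a,b\in R$. The zero set of $b$ in $Y$ maps to the finite set $\{a=b=0\}$, so it consists of vertical curves. Hence $b\in\C[\ell]$. If $S\ne R$, some such $b$ is non-constant, and then $\ell$ is integral over $R$. In either case $\ell\in R$, and $R[1/b]=S[1/b]$ for some non-zero $b\in\C[\ell]$.

Thus a general fiber of $\ell$ in $\C^2_{x,y}$ is a line. So $\ell$ is a variable of $R$, and we may assume that $\ell=x$. The polynomials $p$ and $P$ generate the same ideal over $R[1/b]$. By \ref{core}(b) and \ref{resid}, $p$ is a variable over $\C(x)[y]$. Finally, $x$ is a variable of $A$, so $\{p_c=0\}\simeq\C^2$ for all $c$. Now \ref{plane} gives (v).
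\end{proof}

\subsection{Disconnected fibers}

If $\deg_T\Phi\ge2$, a general fiber of $X\to\C^2_{x,y}$ consists of several lines. For $F=z$ this class contains the cylinders over all planes in $\C^3$. The next theorem says that the embedding problem for planes is the only further difficulty.

\begin{thm}\label{rank2}
Let $\C[x,y,F]$ be the ring of invariants of a non-trivial $\C_+$-action on $\C^4$ fixing $x$ and $y$. Let $p=\Phi(x,y,F)$ define a hypersurface $X\simeq\C^3$. Then $Z=\{\Phi=0\}\subset\C^3$ is isomorphic to $\C^2$. If $\Phi$ is a variable, then all fibers of $p$ are isomorphic to $\C^3$. If $F$ has a slanted curve, then $\Phi$ is a variable.
\end{thm}

\begin{proof}
If $\Phi\in R$, it defines a line in $\C^2$, and everything follows from \ref{known}(a). Otherwise we are in the setting of \ref{setting}. Let $Q$ be the finite set of points $q\in\C^2_{x,y}$ with $F_q=0$. We call the lines $\{q\}\times\C\subset\C^3$ with $q\in Q$ the \emph{axes}. Let $\sigma=(x,y,F):\C^4\to\C^3$, and let $Z^\circ$ be the complement of the axes in $Z$.

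\smallskip\noindent\emph{Step 1: $Z\simeq\C^2$, and $\Phi$ is constant on each axis.}
As $X$ is smooth, $Z$ is smooth along $\sigma(X)$. Over $Z^\circ$ the map $\sigma$ is surjective with one-dimensional fibers. So the birational morphism $Y\to Z$ is an isomorphism over $Z^\circ$, by Zariski's Main Theorem. The rest of $Y$ consists of vertical curves $\{\ell=c_q\}$, one for each $q\in Q$ with $(q,0)\in Z$. Hence $Z^\circ$ is affine, and $Z\setminus Z^\circ$ has no isolated point. So each axis either lies in $Z$ or misses it, and $\Phi$ is constant on it. Moreover $Z$ has only isolated singularities, so it is normal.

Let $a$ be a local equation of an axis in $Z$ at the smooth point $(q,0)$. Near this point $\ell-c_q$ has no zeros or poles off the axis, so it is a unit times $a^k$ with $k\in\Z$. The pullbacks of $a$ and of $\ell-c_q$ to $X$ both define the reduced plane $\{q\}\times\C^2$, whence $k=1$. Thus $\ell$ is regular on $Z$, and all its fibers are lines. So $Z$ is smooth, and $Z\simeq\C^2$ by \cite[Prop. 4.6(a)]{KVZ}.

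\smallskip\noindent\emph{Step 2: $F$ has no slanted curve, and $\Phi$ is a variable.}
The zero set of $\p_F$ then lies over finitely many points of $\C^2_{x,y}$. Its components have dimension at least two, so it equals $Q\times\C^2$. By \ref{known}(c), $F_q$ is a variable for $q\notin Q$. The axes meeting a plane $\{\Phi=\lambda\}$ lie in it, and they are fibers of a variable $\ell'$ of this plane. The preimage under $\sigma$ of an axis is a plane. So is the preimage of any other fiber of $\ell'$, by \ref{resid}. Hence $\{p=\lambda\}\simeq\C^3$ by \ref{known}(f).

\smallskip\noindent\emph{Step 3: $F$ has a slanted curve $\{f=0\}$, with $f\in R$ irreducible.}
Over $Z^\circ$ the variety $X$ has the equation $F=T$. So each component of $\{f=0\}\subset Y$ is slanted or vertical, and $f\in\C[\ell]$. A general fiber of $\ell$ therefore maps onto a component of a smooth fiber of $f$ in $\C^2$. In this way we get infinitely many disjoint lines on which $f$ is constant. By \ref{known}(a) we may assume that $f=x$.

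A general fiber of $x$ on $Z$ is now a disjoint union of lines. So $\Phi(c,y,T)$ is a polynomial in a variable for general $c$. By \ref{resid}, Lemma \ref{plane} applies to $\Phi\in\C[x][y,T]$. It gives $\Phi=\psi(x,\eta)$, where $\eta$ is an $x$-variable and $\psi$ is a variable. In particular $\Phi$ is a variable.

Put $G=\eta(x,y,F)$, so that $p=\psi(x,G)$, and let $C$ be the line $\{\psi=0\}$. Both $\C[C]$ and $\C[\ell]$ are the integral closure of $\C[x]$ in $\C(Z)$. Hence the fibers of $(x,G)$ over $C$ are the fibers of $\ell$ on $X$, which are planes. Since $x$ maps $C$ onto $\C$, each $G_c$ has a fiber isomorphic to $\C^2$. By \ref{plane} it is a variable. So all fibers of $(x,G)$ are planes. Each fiber of $p$ is the preimage of a line under $(x,G)$, and \ref{known}(f) applies.
\end{proof}

\section{Generic variables as variables in $\C^{[4]}$}\label{S4}

\subsection{Rectification}

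\begin{thm}\label{rect}
Let $p$ be a variable of $\C(x,y)[z,u]$ lying in $\C^{[4]}$, with $X=\{p=0\}\simeq\C^3$. Suppose that $X$ contains no plane $\{q\}\times\C^2_{z,u}$. Then $p$ is a variable of $\C^{[4]}$. More precisely, it is an $x$-variable in the coordinates of \ref{main}{\rm(v)}.
\end{thm}

We use a chain of affine modifications, as in \cite{Sa2,Ka1}. The point is that each center is a plane on which both $y$ and $p$ are variables.

\begin{sit}\label{adm}
Put $V=\C[x]_{(x)}$ and $B=V[y,z,u]$. A bar denotes reduction modulo $xB$. Call an element of $\C[y,z]$ \emph{monic} if it has positive degree in $z$ and constant leading coefficient.

We have $p_0\notin\C[y]$, since otherwise $X$ would contain a plane $\{q\}\times\C^2$. By \ref{main}(v), after a $\C[y]$-automorphism of $\C[y][z,u]$ we may assume that $\bar p=p_0$ is a variable of $\C[y,z]$. It is then monic, see \cite[Lemma 4.10(b)]{KVZ}.

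Call a subring $B'=V[y,F,G]\subseteq B$ \emph{admissible} if
$$B'[1/x]=B[1/x],\qquad B'=V[p]^{[2]},\qquad \bar F\in\C[y,z]\text{ is monic}.$$
By \ref{main}(v) there is an admissible subring with $F=p$. The Jacobian of $(F,G)$ with respect to $(z,u)$ lies in $V\setminus\{0\}$; let $n(B')$ be its order. If $n(B')=0$, then $y,\bar F,\bar G$ are algebraically independent. In this case $xB\cap B'=xB'$, and so $B'=B$.
\end{sit}

\begin{lem}\label{step}
If $B'$ is admissible and $n(B')>0$, then there is an admissible $B''$ with $n(B'')=n(B')-1$.
\end{lem}

\begin{proof}
The Jacobian of $(\bar F,\bar G)$ vanishes, so $\bar G\in\C[y,z]$. The ring $\C[y,z]$ is finite over $\C[y,\bar F]$. Hence the kernel of
$$B'/xB'=\C[y,T_1,T_2]\longrightarrow B/xB,\qquad T_1\mapsto\bar F,\quad T_2\mapsto\bar G,$$
is generated by an irreducible polynomial $\psi$ with leading coefficient $1$ in $T_2$. The map $(y,\bar F,\bar G)$ sends $\C^2_{y,z}$ onto $\{\psi=0\}$.

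\smallskip\noindent{\bf Claim.} \emph{$\psi$ is a $y$-variable.}

\smallskip
Let $e$ be the least integer such that $x^e\p/\p z$ preserves $B'$. Since $\p\bar F/\p z\ne0$, we have $e\ge0$. So this derivation also preserves $xB$. It induces a non-zero LND of $B'/xB'$ which kills $y$ and preserves $(\psi)$, and hence kills $\psi$. By \ref{known}(b) and \ref{index}, each $\psi(y_0,T_1,T_2)$ is a polynomial in a variable. Its zero set is the image of the $z$-line, so it is a power of a variable. By \ref{resid} it remains to show that the exponent is $1$.

Choose $\lambda\in\C$ such that $\bar F(y_0,z)-\lambda$ has simple roots, and such that $\psi(y,\lambda,T_2)$ has simple roots for general $y$. The roots of $\bar F(y_0,z)-\lambda$ extend to holomorphic germs $z_a(x,y)$ at $(0,y_0)$ satisfying $F(x,y,z_a,0)=\lambda$. Put $G_a=G(x,y,z_a,0)$.

For small $x\ne0$ and any $y$, the map $(F,G)$ is injective on the $(z,u)$-plane. So for $a\ne b$ the germ $G_a-G_b$ has no zero off $\{x=0\}$. Therefore it either is a unit or vanishes identically on $\{x=0\}$. The roots of $\psi(y,\lambda,T_2)$ are the values $G_a(0,y)$, so their number is constant near $y_0$. Hence $\psi(y_0,\lambda,T_2)$ has simple roots. This proves the claim.

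\smallskip
Write $\C[y,T_1,T_2]=\C[y,\xi,\psi]$, and put
$$F'=\xi(y,F,G),\qquad G'=\psi(y,F,G)/x,\qquad B''=V[y,F',G']=B'[G'].$$
Then $B''\subseteq B$ and $B''[1/x]=B[1/x]$, and the order of the Jacobian drops by one. The image of $B'$ in $B/xB$ is $\C[y,\bar F']$. It contains the monic polynomial $\bar F$, so $\bar F'$ is monic.

It remains to prove that $B''=V[p]^{[2]}$. We have $\bar p\in\C[y,\bar F']$. The finite map $\C^2_{y,z}\to\spec\C[y,\bar F']$ sends the lines $\{\bar p={\rm const}\}$ onto the fibers of $\bar p$. A general such fiber is smooth, hence a line. So $\bar p$ is a variable of $\C[y,\bar F']=(B'/xB')/(\psi)$.

Now write $B'=V[p][a,b]$, and choose $\psi'\in\C[p][a,b]$ congruent to $\psi(y,F,G)$ modulo $xB'$. We have just seen that $\C[p][a,b]/(\psi')=\C[p]^{[1]}$. By \ref{known}(a) and \ref{resid}, $\C[p][a,b]=\C[p][\xi',\psi']$ for some $\xi'$. Hence $B''=B'[\psi'/x]=V[p][\xi',\psi'/x]$.
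\end{proof}

\begin{proof}[Proof of Theorem \ref{rect}]
By \ref{adm} and \ref{step} we have $V[y,z,u]=V[p]^{[2]}$. The same argument applies with $x-c$ in place of $x$, for any $c\in\C$. So $\C^{[4]}$ is a locally polynomial algebra over $\C[x,p]$. By \cite{BCW} it is the symmetric algebra of a projective module. This module is free by the Quillen--Suslin Theorem.
\end{proof}

\subsection{The hypothesis on planes is needed}

The next example has the form (\ref{lin}), so it also answers \cite[Problem 4.1]{KVZ} in the negative. The argument uses the method of Makar-Limanov and Derksen \cite{ML,De}, which also detects the recent counterexamples to cancellation, see \cite{ADWW}.

\begin{exa}\label{example}
\emph{Let $p=y+x^3z+xyz^2+xy^2u$. Then $X\simeq\C^3$, and $X$ contains exactly one plane $\{q\}\times\C^2$, but $p$ is not a variable of $B=\C^{[4]}$.}
\end{exa}

\begin{proof}
The plane is $\{x=y=0\}$. Put
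$$h=yu+z^2,\qquad v=x^2z+yh,\qquad r=x^2u-zh,\qquad w=x^2r-vh .$$
Then $p=y+xv$ and $yw+v^2=x^4h$, so that $B[1/x]=\C[x^{\pm1},y,v,w]$. Hence $p$ is a residual $x$-variable, and $X\simeq\C^3$.

Give $x,y,z,u$ the weights $-2,-5,1,7$. Then $v$ and $w$ are homogeneous of weights $-3$ and $-1$. Order the monomials $x^iy^jv^lw^m$ of $B[1/x]$ lexicographically by (weight, $m$, $l$, $j$). The leading monomial of $p$ is $xv$.

We claim that if the leading monomial of $b\in B$ has $j=0$ or $m=0$, then it has $i\ge0$, and so its weight is at most zero. We may assume that $b$ is homogeneous. The identities
$$vh=x^2r-w,\qquad vz=x^2h-yr,\qquad vu=zr+h^2$$
show that $b$ is a polynomial in $r,w$ over $\C[v^{\pm1},x,y]$. Choose such an expression of least degree. We have the relation
$$x^6r-(x^4+vy)w=v^3 .$$
By minimality, the top form of the expression is not divisible by the left hand side. So its degree is $m=\deg_wb$, and the coefficient $c$ of $w^m$ in $b$ satisfies
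$$x^{6m}c\in(x^6,\,x^4+vy)^m\,\C[v^{\pm1},x,y].$$
Let $c_0(x,y)v^l$ be the term of $c$ of highest degree in $v$. If $m=0$, then $c_0\in\C[x,y]$, as required. In general put $\epsilon=1/v$ and $J=(x^6,y+\epsilon x^4)^m\subseteq\C[\epsilon,x,y]$. The quotient by $J$ is free over $\C[\epsilon]$, so $x^{6m}\epsilon^lc\in J$. Setting $\epsilon=y=0$ gives $c_0(x,0)\in\C[x]$. This settles the case $j=0$ and proves the claim.

Suppose that $p$ belongs to a coordinate system of $B$. Since $z$ has positive weight, some other member $b$ of the system has a leading monomial $x^iy^jv^lw^m$ of positive weight. By the claim, $j,m>0$. Some partial derivative $\delta$ of this system kills $p$ and $b$. Let $\bar\delta\ne0$ be the leading $\Z^4$-homogeneous component of $\delta$ on $B[1/x]$. It restricts to an LND of the algebra spanned by the leading monomials of $B$, and this algebra contains $x,y,v,w$. It kills $xv$ and $x^iy^jv^lw^m$. Its kernel is factorially closed, so it kills $x$ and $v$, then $y^jw^m$, and then $y$ and $w$. Thus $\bar\delta=0$, a contradiction.
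\end{proof}

\end{document}
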